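\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On sets of finite perimeter in Wiener spaces:\\
sharp estimates for the convergence to halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative blow-up theorem for sets of finite perimeter in Wiener space. At almost every boundary point, the distances of the rescaled sets from halfspaces are square summable over the dyadic scales, and the rescaled sets form a curve of finite $q$-variation for every $q>2$. Both exponents are optimal. The square sum obeys a dimension-free integral bound in terms of the perimeter, and we characterize the measures for which this bound holds.
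\end{abstract}

\section{Introduction}

The study of sets of finite perimeter in a Wiener space $(X,\gamma)$ began with Fukushima and Hino \cite{Fuk,FH}, and the structure of their boundaries was later examined in \cite{Hino,AMMP,AMP,AF,AFR}. Let $H$ be the Cameron--Martin space. A Borel set $E$ has finite perimeter if there is an $H$-valued measure $D_\gamma\chi_E=\nu_E|D_\gamma\chi_E|$, with finite total variation $P(E)$, such that
$$
\int_E(\partial_h\phi-\phi\hat h)\,d\gamma=-\int_X\phi\,d\langle D_\gamma\chi_E,h\rangle
\qquad\text{for all $\phi\in C^1_b(X)$, $h\in H$.}
$$

The behaviour of $E$ near a point $x$ is described by the rescaled sets
$$
E_{x,t}:=\frac{E-e^{-t}x}{\sqrt{1-e^{-2t}}},
$$
whose measure is the value $T_t\chi_E(x)$ of the Ornstein--Uhlenbeck semigroup. Ambrosio and Figalli \cite{AF} showed that $T_t\chi_E\to1/2$ in $L^2(|D_\gamma\chi_E|)$. For a unit vector $h\in H$ let $S_h:=\{\hat h>0\}$, and put $S(x):=S_{\nu_E(x)}$. Ambrosio, Figalli and Runa \cite[Theorem~1.1]{AFR} then proved that
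\begin{equation}\label{eq:AFR}
\lim_{t\downarrow0}\int_X\|\chi_{E_{x,t}}-\chi_{S(x)}\|_{L^1(\gamma)}\,d|D_\gamma\chi_E|(x)=0 .
\end{equation}
To our knowledge this is the strongest published blow-up theorem in this setting.

The convergence in \eqref{eq:AFR} can be arbitrarily slow, even in the plane (see Section~\ref{sec:opt}). We show that one can nevertheless control, with optimal exponents, the total deviation from flatness and the total oscillation over all scales. Recall that the $q$-variation of a map $t\mapsto U_t$ with values in a normed space is
$$
V_q(U):=\sup_{t_0<\dots<t_n}\Bigl(\sum_i\|U_{t_{i+1}}-U_{t_i}\|^q\Bigr)^{1/q}.
$$
We set $\cT_0:=[1,\infty)$ and $\cT_k:=[2^{-k},2^{1-k}]$ for $k\ge1$.

\begin{theorem}\label{main}
Let $E$ be a set of finite perimeter in $(X,\gamma)$, and put $E_{x,0}:=S(x)$. Then, for $|D_\gamma\chi_E|$-a.e.\ $x$:
\begin{itemize}
\item[(a)] $\displaystyle\sum_{k\ge1}\ \sup_{t\in\cT_k}\ \inf_{|h|=1}\|\chi_{E_{x,t}}-\chi_{S_h}\|_{L^1(\gamma)}^2<\infty$;
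\item[(b)] the curve $[0,\infty)\ni t\mapsto\chi_{E_{x,t}}\in L^1(\gamma)$ is continuous and has finite $q$-variation for every $q>2$.
\end{itemize}
Moreover, there is a set of finite perimeter in the Gaussian plane for which, at $|D_\gamma\chi_E|$-a.e.\ point, {\rm(a)} fails with every exponent smaller than $2$ and {\rm(b)} fails with $q=2$.
\end{theorem}

Statement (a) comes from an inequality which is uniform in the set and in the space. Let $\mathcal H$ be the family consisting of $\emptyset$, $X$ and the halfspaces $S_h$, and define
$$
\beta_E(x,t):=\inf_{S\in\mathcal H}\|\chi_{E_{x,t}}-\chi_S\|_{L^1(\gamma)},\qquad
\cJ_E(x):=\sum_{k\ge0}\ \sup_{t\in\cT_k}\beta_E(x,t)^2 .
$$
We call a finite positive Borel measure $\mu$ on $X$ a \emph{trace measure} with constant $K$ if
\begin{equation}\label{eq:trace}
\int_X|\phi|\,d\mu\le K\int_X\bigl(|\phi|+|\nabla\phi|\bigr)\,d\gamma\qquad\text{for all }\phi\in C^1_b(X).
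\end{equation}
For compactly supported measures in $\R^m$ this amounts to the growth condition $\mu(B_r(x))\le Cr^{m-1}$, see \cite{MZ}. The measure $|D_\gamma\chi_E|$ is always absolutely continuous with respect to a countable sum of trace measures (Section~\ref{sec:graphs}).

\begin{theorem}\label{uniform}
There is an absolute constant $C$ with the following property. If $\mu$ is a trace measure with constant $K$, then every set $E$ of finite perimeter satisfies
\begin{equation}\label{eq:main}
\int_X\cJ_E\,d\mu\le CK\,P(E),
\end{equation}
and for $\mu$-a.e.\ $x$ the sets $E_{x,t}$ converge in $L^1(\gamma)$, as $t\downarrow0$, to $\emptyset$, $X$ or $S(x)$.

Conversely, if a finite positive measure $\mu$ satisfies $\int^*\cJ_E\,d\mu\le KP(E)$ for all sets of finite perimeter, then it is a trace measure with constant $CK$.
\end{theorem}

Thus both the exponent and the class of measures in \eqref{eq:main} are the best possible. Our bound on the variation is dimension-free too, but it is proved on one piece of the boundary at a time, with a constant depending on the piece. We do not know whether it has a uniform version like \eqref{eq:main}.

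In Euclidean spaces, square functions of flatness go back to Dorronsoro, Jones, David and Semmes \cite{Dor,Jones,DS}. The closest relatives of $\beta_E$ are the coefficients in Carleson's $\eps^2$ conjecture \cite{JTV,FTV}, and variational estimates on Lipschitz graphs were obtained in \cite{MT}. The constants in these works depend on the dimension.

For \eqref{eq:main} we use instead the evolution of $\Phi^{-1}(T_t\chi_E)$, where $\Phi$ is the Gaussian distribution function, as in the semigroup approach to isoperimetry of Bakry and Ledoux \cite{BL}. Two of the three quantities that we estimate come from the study of equality and stability in that problem: the weighted Hessian of Carlen--Kerce and Mossel--Neeman \cite{CK,MN}, and Eldan's barycentric deficit \cite{Eldan}. For (b) we rearrange the one-dimensional sections of $E$ and follow them along the Gaussian rotations of Maurey and Pisier \cite{Pisier}. This brings us to the variational ergodic theorem of \cite{JKRW} and to a sum of Marcinkiewicz type. The result \eqref{eq:AFR} is used only to identify the limit.

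\section{Preliminary results}

Throughout, $X$ is a separable Banach space and $\gamma$ is a centered nondegenerate Gaussian measure. We write $|\cdot|$ for the norm of $H$, $h\mapsto\hat h$ for the canonical isometry of $H$ into $L^2(\gamma)$, and $\tilde H$ for the dense subspace where $\hat h\in X^*$. A cylindrical function has the form $g(\hat h_1,\dots,\hat h_m)$ with $h_i\in\tilde H$ orthonormal, and we identify it with the function $g$ on the standard Gaussian space $\R^m$. The space $C^1_b(X)$ consists of the cylindrical $C^1$ functions which are bounded together with their gradient.

The norm of $L^p(\gamma)$ is $\|\cdot\|_p$, and matrices carry the Hilbert--Schmidt norm. The standard Gaussian measure $\gamma_1$ on $\R$ has density $G$ and distribution function $\Phi$, and $I:=G\circ\Phi^{-1}$. Unless otherwise stated, $C$ and $c$ are positive absolute constants.

The complement of a compact set $\Gamma\subset X$ is weakly open, so by separability it is a countable union of open cylinders. Hence
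\begin{equation}\label{eq:compact}
\text{$\chi_{X\setminus\Gamma}$ is an increasing limit of nonnegative functions in $C^1_b(X)$.}
\end{equation}

\subsection{Sets of finite perimeter and their sections}

We shall use the isoperimetric inequality $I(\gamma(E))\le P(E)$ and the coarea formula. By \cite[Theorem~4.1]{AMMP} and truncation, for every set $E$ of finite perimeter there are cylindrical functions $f_n$ with
\begin{equation}\label{eq:approx}
\sum_n\|f_n-\chi_E\|_2<\infty,\qquad\int_X|\nabla f_n|\,d\gamma\to P(E).
\end{equation}
We may take them \emph{regular}, by which we mean smooth on some $\R^m$, constant outside a compact subset of $\R^m$, and with values in $(0,1)$.

A unit vector $h\in\tilde H$ gives a splitting $X=\R h\oplus Y$ with $Y=\ker\hat h$ and $\gamma=\gamma_1\otimes\gamma_Y$. We write $x=(z,y)$ and $B_y:=\{z:(z,y)\in B\}$. By \cite[Theorem~4.2]{AMP},
\begin{equation}\label{eq:slice}
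\int_B|\langle\nu_E,h\rangle|\,d|D_\gamma\chi_E|=\int_Y|D_{\gamma_1}\chi_{E_y}|(B_y)\,d\gamma_Y(y)\qquad\text{for all Borel sets $B$.}
\end{equation}
The rotations
$$
\cR_\theta(y,y')=(y_\theta,y'_\theta):=(y\cos\theta+y'\sin\theta,\,-y\sin\theta+y'\cos\theta)
$$
preserve $\gamma_Y\otimes\gamma_Y$. Hence the mean of $|\frac d{d\theta}f_n(z,y_\theta)|$ is at most $\int|\nabla f_n|\,d\gamma$. Integrating in $\theta$ and letting $n\to\infty$ we get, as in \cite[Lemma~2.3]{AF},
\begin{equation}\label{eq:rot}
\int_Y\int_Y\gamma_1(E_y\triangle E_{y_\theta})\,d\gamma_Y(y)\,d\gamma_Y(y')\le\theta P(E)\qquad(\theta>0).
\end{equation}

\subsection{The OU semigroup and trace measures}

For a Borel function $f$ we put $f_{x,t}(y):=f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)$. If $f$ is bounded or nonnegative, we define $T_tf(x):=\int f_{x,t}\,d\gamma$ at every point $x$. We recall that $\|\nabla T_tf\|_2\le Ct^{-1/2}\|f\|_2$. Moreover, the identity $\nabla T_t\chi_E\,\gamma=e^{-t}T_t^*D_\gamma\chi_E$ (see \cite[Proposition~2.1]{AF}) gives
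\begin{equation}\label{eq:commute}
\int_X\phi\,|\nabla T_t\chi_E|\,d\gamma\le\int_XT_t\phi\,d|D_\gamma\chi_E|\qquad\text{for $0\le\phi\in C^1_b(X)$.}
\end{equation}

\begin{lemma}\label{lem:max}
Let $\mu$ be a trace measure with constant $K$, let $g\ge0$ be Borel and let $0<\sigma\le1$. Then $\Lambda_\sigma g:=\sup_{t\ge\sigma}T_tg$ satisfies
$$
\int^*(\Lambda_\sigma g)^2\,d\mu\le CK\sigma^{-1/2}\|g\|_2^2 .
$$
\end{lemma}

\begin{proof}
Assume first that $g\in C^1_b(X)$. By Stein's maximal theorem \cite[p.~73]{Stein}, $g^*:=\sup_{t\ge0}T_tg$ satisfies $\|g^*\|_2\le C\|g\|_2$. We have $\Lambda_\sigma g\le v:=T_\sigma g^*\in C^1_b(X)$, and \eqref{eq:trace} gives
$$
\int v^2\,d\mu\le K\bigl(\|v\|_2^2+2\|v\|_2\|\nabla v\|_2\bigr)\le CK\sigma^{-1/2}\|g\|_2^2 .
$$
The estimate passes to increasing limits. A general $g$ is a series $\sum c_i\chi_{B_i}$ with $c_i>0$. Enlarging each $B_i$ to the complement of a compact set, we obtain a majorant of $g$ whose $L^2$ norm is as close as we wish to $\|g\|_2$. The estimate applies to this majorant by \eqref{eq:compact}.
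\end{proof}

\begin{remark}\label{rem:cont}{\rm
Apply the lemma to $|f_n-\chi_E|$, with $f_n$ as in \eqref{eq:approx}. For $\mu$-a.e.\ $x$ and all $\sigma>0$ we obtain that $(f_n)_{x,t}\to\chi_{E_{x,t}}$ in $L^1(\gamma)$, uniformly for $t\ge\sigma$. In particular, $t\mapsto\chi_{E_{x,t}}$ is continuous in $(0,\infty)$ for $\mu$-a.e.\ $x$, and $\cJ_E$ is $\mu$-measurable.}
\end{remark}

\subsection{Halfspaces}

The first lemma says that a function with almost extremal barycenter is close to a halfspace (compare \cite{Eldan}). The second one will be used to replace a slowly varying normal by a constant one.

\begin{lemma}\label{lem:bary}
Let $g:\R^m\to[0,1]$ be Borel, with $\int g\,d\gamma=\Phi(w)$ and $\int yg(y)\,d\gamma=G(w)\xi$ for some $w\in\R$, $\xi\in\R^m$. Then $|\xi|\le1$, and for every unit vector $h$
$$
\|g-\chi_{\{\hat h>-w\}}\|_1\le2\sqrt{G(w)}\Bigl(\sqrt{1-|\xi|^2}+|\xi-h|\Bigr).
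$$
\end{lemma}

\begin{proof}
Let $S=\{\hat h>-w\}$. Then
$$
\delta:=\int|g-\chi_S|\,|\hat h+w|\,d\gamma=\int(\chi_S-g)(\hat h+w)\,d\gamma=G(w)\bigl(1-\langle\xi,h\rangle\bigr).
$$
Since $h$ is arbitrary, $|\xi|\le1$. As $\gamma(|\hat h+w|<\eta)\le\eta$, we have $\|g-\chi_S\|_1\le\eta+\delta/\eta$ for all $\eta>0$, and so $\|g-\chi_S\|_1\le2\sqrt\delta$. Finally, $2(1-\langle\xi,h\rangle)=1-|\xi|^2+|\xi-h|^2$.
\end{proof}

\begin{lemma}\label{lem:absorb}
For every $a>0$ there is $\eps_0=\eps_0(a)>0$ with the following property. Let $\psi\ge0$ be $1$-Lipschitz on $\R^m$ with $\int\psi\,d\gamma\le a$. If $g:\R^m\to\R^N$ is Lipschitz, has zero mean and satisfies $|\nabla g|\le\eps_0\psi|g|+\zeta$ for some function $\zeta\ge0$, then $\|g\|_1\le C\|\zeta\|_1$.
\end{lemma}

\begin{proof}
By Gaussian concentration and the isoperimetric inequality, every set $U$ of finite perimeter satisfies
$$
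\int_U\psi\,d\gamma\le\gamma(U)\Bigl(a+\sqrt{2\log(1/\gamma(U))}\Bigr)\le C_a\bigl(\gamma(U)+P(U)\bigr).
$$
Integrating over the level sets of $|g|$ gives $\|\psi g\|_1\le C_a(\|g\|_1+\|\nabla g\|_1)$. The vector-valued Poincar\'e inequality \cite[Theorem~2.2]{Pisier} gives $\|g\|_1\le C\|\nabla g\|_1$. Hence $\|\nabla g\|_1\le\eps_0C'_a\|\nabla g\|_1+\|\zeta\|_1$, and we take $\eps_0=1/(2C_a')$.
\end{proof}

\subsection{Ergodic averages}

Let $\cR$ be an invertible measure preserving transformation of a probability space. For an integrable function $m$, consider the averages $A_i:=\frac1i\sum_{l<i}m\circ\cR^l$, $i\ge1$. Then, for $\lambda>0$ and $s>2$,
\begin{equation}\label{eq:ergodic}
\Pp\Bigl(\sup_i|A_i|>\lambda\Bigr)\le\frac{\E|m|}\lambda,\qquad
\Pp\bigl(V_s(A)>\lambda\bigr)\le C_s\frac{\E|m|}{\lambda},
\end{equation}
where $C_s$ depends only on $s$. The first estimate is the maximal ergodic theorem. The second is due to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}.

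\section{Flatness estimates}

In this section we prove \eqref{eq:main} and its converse. We work with a regular function $f$ on $\R^m$, and we define $\beta_f$ like $\beta_E$, with $f_{x,t}$ in place of $\chi_{E_{x,t}}$. Put
$$
u(x,t):=T_tf(x),\qquad r:=\sqrt{e^{2t}-1},\qquad w:=\Phi^{-1}(u),\qquad\xi:=r\nabla w .
$$
We abbreviate $I=I(u)=G(w)$ and $\kappa=wI$. The function $f_{x,t}$ has mean $\Phi(w)$ and barycenter $r\nabla u=G(w)\xi$, so $|\xi|\le1$ by Lemma~\ref{lem:bary}. We consider three defects, all of which vanish when $f$ is replaced by $\chi_{S_h}$:
$$
Q:=I\,(1-|\xi|^2),\qquad W:=r^4I\,|\nabla^2w|^2,\qquad R:=(1-e^{-2t})\,\partial_tu+\kappa .
$$
We collect them in $F:=\sqrt Q+\sqrt W+|R|$, and write $F_t=F(\cdot,t)$. For $t>0$ the function $u(\cdot,t)$ differs from a constant by a Schwartz function, which justifies the computations below.

\subsection{Integral bounds for the defects}

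Let $L=\Delta-x\cdot\nabla$ and $\Box=\partial_t-L$. Then $\Box\psi(u)=-\psi''(u)|\nabla u|^2$ for smooth $\psi$. Differentiating with respect to $u$, we have
$$
I'=-w,\qquad I''=-1/I,\qquad\kappa'=1-w^2,\qquad\kappa''=-2w/I .
$$
Since $r^2I|\nabla w|^2=I-Q$, it follows that
\begin{equation}\label{eq:box1}
\Box w=-w|\nabla w|^2,\qquad\Box I=I|\nabla w|^2=r^{-2}(I-Q),\qquad\Box\kappa=2r^{-2}(\kappa-wQ).
\end{equation}
Bochner's formula reads $\Box|\nabla w|^2=2\nabla w\cdot\nabla\Box w-2|\nabla^2w|^2-2|\nabla w|^2$. In $\Box(I|\nabla w|^2)$ the terms containing $\nabla w\cdot\nabla|\nabla w|^2$ cancel, and we find
$$
\Box(I|\nabla w|^2)=-I\bigl(2|\nabla^2w|^2+2|\nabla w|^2+|\nabla w|^4\bigr).
$$
Using $\frac d{dt}r^2=2(1+r^2)$ and $\Box\partial_tu=0$, we arrive at
\begin{equation}\label{eq:box2}
\Box Q=2r^{-2}W-|\nabla w|^2Q,\qquad\Box R=2r^{-2}(R-wQ).
\end{equation}

\begin{proposition}\label{prop:energy}
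For $0<\sigma<1$ let $p_\sigma:=\|\nabla f\|_1+\sigma^{-1/2}\|I(f)\|_1$. Then
$$
\int_\sigma^1\|F_t\|_2^2\,\frac{dt}{t^{3/2}}\le Cp_\sigma .
$$
\end{proposition}

\begin{proof}
In this proof primes denote derivatives in $t$, and space integrals are taken with respect to $\gamma$. On $(0,1]$ we have $\sqrt{2t}\le r\le C\sqrt t$. Set
$$
a_1=\int I,\qquad a_2=\int I^2,\qquad b_1=\int Q,\qquad b_2=\int IQ .
$$
All four lie in $[0,a_1]$. By \eqref{eq:box1}, $a_1'=\int|\nabla u||\nabla w|\le r^{-1}\|\nabla f\|_1$. Hence $a_1(t)\le\|I(f)\|_1+\sqrt{2t}\,\|\nabla f\|_1$, and so
\begin{equation}\label{eq:a1}
a_1/r\le p_\sigma\qquad\text{on }[\sigma,1].
\end{equation}

\emph{Estimate of $Q$.} From $a_1'=r^{-2}(a_1-b_1)$ and $r'=(1+r^2)/r$ we get $(a_1/r)'=-b_1/r^3-a_1/r$. Therefore
\begin{equation}\label{eq:b1}
\int_\sigma^1b_1r^{-3}\,dt\le p_\sigma .
\end{equation}

\emph{Estimate of $W$.} By \eqref{eq:box2} and $|\nabla w|\le1/r$,
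$$
2r^{-3}\int W\le\frac{b_1'}r+\frac{b_1}{r^3}=\Bigl(\frac{b_1}r\Bigr)'+(2+r^2)\frac{b_1}{r^3}.
$$
By \eqref{eq:a1} and \eqref{eq:b1}, the integral of the right-hand side over $[\sigma,1]$ is at most $Cp_\sigma$.

\emph{Estimate of $R$.} We have $e^{2t}R=R_0+r^2\kappa$, where $R_0:=r^2\partial_tu+\kappa$. Since $\int\kappa^2\le Ca_1$, it suffices to estimate $R_0$. From $\int|\nabla u|^2=r^{-2}(a_2-b_2)$ and $\int(\partial_tu)^2=-\frac12(\int|\nabla u|^2)'$ we obtain
$$
r^4\int(\partial_tu)^2=(1+r^2)(a_2-b_2)-\tfrac12r^2(a_2'-b_2').
$$
Next,
$$
a_2'=-2\int\kappa\,\partial_tu=2\int(1-w^2)|\nabla u|^2=2r^{-2}\int(1-w^2)I(I-Q).
$$
As $w^2I\le1$, this yields $\int\kappa^2\le a_2-\frac12r^2a_2'+b_1$. Expanding the square,
\begin{align*}
\int R_0^2&\le(2+r^2)a_2-2r^2a_2'+\tfrac12r^2b_2'-(1+r^2)b_2+b_1\\
&\le r^3\Bigl(\frac{b_2}{2r}-\frac{2a_2}r\Bigr)'+b_1 .
\end{align*}
We divide by $r^3$, integrate over $[\sigma,1]$, and conclude by \eqref{eq:a1} and \eqref{eq:b1}.
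\end{proof}

\subsection{Distance from halfspaces}

To integrate against singular measures, we need to control flatness at a given point by averages of the defects at smaller scales. Let
$$
A(x,t):=\frac1t\int_{t/2}^tT_{t-s}F_s(x)\,ds,\qquad\rho(v):=\dist\bigl(v,\{0,\tfrac12,1\}\bigr).
$$

\begin{proposition}\label{prop:point}
For all $x$ and all $t\in(0,1]$ we have $|R|\le CA$ and $\beta_f\le C(\rho(u)+A)$.
\end{proposition}

\begin{proof}
Since $|w|Q\le C\sqrt Q$, \eqref{eq:box2} gives $|\Box R|\le CF/t$. The first estimate follows by writing Duhamel's formula for $R$ between the times $s$ and $t$ and averaging over $s\in[t/2,t]$.

For the second estimate, fix $(x,t)$ and put $w_0:=w(x,t)$. If $|w_0|\ge1$, then $\beta_f\le\min\{u,1-u\}=\rho(u)$. So we assume that $|w_0|\le1$. Let $\eta\in(0,1/2]$ be a small absolute constant, let $s\in[(1-\eta)t,t)$, and set
$$
x'(y):=e^{s-t}x+\sqrt{1-e^{2(s-t)}}\,y,\qquad\eps:=\frac{\sqrt{1-e^{2(s-t)}}}{r(s)}\le\sqrt{2\eta}.
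$$
For the rest of the proof, $w,\xi,I,Q,W,F$ are evaluated at $(x'(y),s)$ and regarded as functions of $y$, and $\E$ is integration with respect to $d\gamma(y)$. Thus
$$
\nabla w=\eps\xi,\qquad\sqrt I\,|\nabla\xi|=\eps\sqrt W,\qquad\E\Phi(w)=\Phi(w_0),\qquad\E F=T_{t-s}F_s(x).
$$
The function $w$ is $1$-Lipschitz, so its variance is at most $1$. Together with $\E\Phi(w)=\Phi(w_0)$ and $|w_0|\le1$, this gives $\E|w|\le C$.

\emph{Step 1: the normal is almost constant.} Let $\xi_0:=\E[\sqrt I\,\xi]/\E\sqrt I$. The map $g:=\sqrt I\,(\xi-\xi_0)$ has zero mean, and $|\nabla g|\le\eps|w||g|+\sqrt W$. If $\eta$ is small, Lemma~\ref{lem:absorb} gives $\E|g|\le C\,\E F$. Write $\xi_0=|\xi_0|h$ with $|h|=1$. Since
$$
\sqrt I\,|\xi_0-h|=\sqrt I\,(1-|\xi_0|)\le\sqrt I\,(1-|\xi|)+|g|\le\sqrt Q+|g|,
$$
we obtain
\begin{equation}\label{eq:normal}
\E\bigl[\sqrt I\,|\xi-h|\bigr]\le C\,\E F .
\end{equation}

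\emph{Step 2: $w$ is almost affine.} Let $\ell(y):=\eps\hat h(y)+\sqrt{1+\eps^2}\,w_0$. Then $\E\Phi(\ell)=\Phi(w_0)$, so $g_1:=\Phi(w)-\Phi(\ell)$ has zero mean. We have
$$
\nabla g_1=\eps I(\xi-h)+\eps\bigl(G(w)-G(\ell)\bigr)h .
$$
Moreover $|G(w)-G(\ell)|\le(|w|+|\ell|)|g_1|$, because the derivative of $G\circ\Phi^{-1}$ is $-\Phi^{-1}$. If $\eta$ is small, Lemma~\ref{lem:absorb} with $\psi=(|w|+|\ell|)/2$ and \eqref{eq:normal} give $\E|g_1|\le C\,\E F$.

\emph{Step 3: conclusion.} If $y,y'$ are independent with law $\gamma$, then $y'':=(\eps y+y')/\sqrt{1+\eps^2}$ has law $\gamma$ as well. A direct computation shows that $f_{x,t}(y'')=f_{x'(y),s}(y')$, and that $\hat h(y'')>-w_0$ if and only if $\hat h(y')>-\ell(y)$. By Lemma~\ref{lem:bary} and the previous steps,
\begin{align*}
\|f_{x,t}-\chi_{\{\hat h>-w_0\}}\|_1&=\E\,\|f_{x'(y),s}-\chi_{\{\hat h>-\ell(y)\}}\|_1\\
&\le\E\bigl[2\sqrt Q+2\sqrt I\,|\xi-h|+|g_1|\bigr]\le C\,T_{t-s}F_s(x).
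\end{align*}
The distance between $\{\hat h>-w_0\}$ and $S_h$ is $|\Phi(w_0)-\frac12|\le3\rho(\Phi(w_0))$. Averaging over $s\in[(1-\eta)t,t)$ completes the proof.
\end{proof}

\subsection{The square function}

\begin{proof}[Proof of \eqref{eq:main}]
Let $f$ be regular. Fix $N\ge1$ and put $\sigma=2^{-N-1}$.

Let $1\le k\le N$, $T=2^{1-k}$ and $t\in\cT_k$. We split the integral defining $A$ according to the conditions $2^{-i-1}T<t-s\le2^{-i}T$, $i\ge1$. By the Cauchy--Schwarz inequality,
$$
A(x,t)\le\frac2T\sum_{i\ge1}(2^{-i}T)^{1/2}\Bigl(\int_{T/4}^T\bigl(\Lambda_{2^{-i-1}T}F_s(x)\bigr)^2ds\Bigr)^{1/2}.
$$
The right-hand side does not depend on $t$. By Lemma~\ref{lem:max}, its norm in $L^2(\mu)$ is at most
$$
\frac{C\sqrt K}T\sum_{i\ge1}(2^{-i}T)^{1/4}\Bigl(\int_{T/4}^T\|F_s\|_2^2\,ds\Bigr)^{1/2}
\le C\sqrt K\Bigl(\int_{T/4}^T\|F_s\|_2^2\,\frac{ds}{s^{3/2}}\Bigr)^{1/2}.
$$
We square, sum over $k$ and use Proposition~\ref{prop:energy} to get
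\begin{equation}\label{eq:A}
\int_X\sum_{k=1}^N\sup_{\cT_k}A^2\,d\mu\le CKp_\sigma .
\end{equation}

To estimate $\rho(u)$, we fix $x$ and use the variable $\tau=\log r$. Then $R=\partial_\tau u+\kappa$, and
$$
(\partial_\tau u)^2+\kappa^2=R^2+\partial_\tau(I^2).
$$
The function $\rho$ is $1$-Lipschitz, and $\rho(u)\le C|\kappa|$ and $I^2\le Cu$. For $k\ge1$, the length of $\cT_k$ in the variable $\tau$ lies between two absolute constants. Hence
$$
\sum_{k=1}^N\sup_{\cT_k}\rho(u)^2\le C\int_{\{2^{-N}\le t\le1\}}\bigl((\partial_\tau u)^2+\kappa^2\bigr)\,d\tau
\le C\sum_{k=1}^N\sup_{\cT_k}R^2+C\,T_1f(x).
$$
By \eqref{eq:trace}, $\int T_1f\,d\mu\le K(\|f\|_1+\|\nabla f\|_1)$. For the remaining term $k=0$, we use $\sup_{\cT_0}\beta_f\le\Lambda_1f$ and Lemma~\ref{lem:max}. Together with Proposition~\ref{prop:point} and \eqref{eq:A}, these estimates give
$$
\int_X\sum_{k=0}^N\sup_{\cT_k}\beta_f^2\,d\mu\le CK\bigl(\|\nabla f\|_1+\sigma^{-1/2}\|I(f)\|_1+\|f\|_1\bigr).
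$$

Since $\beta_E=\beta_{X\setminus E}$, we may assume that $\gamma(E)\le1/2$, so that $\gamma(E)\le CP(E)$. We take $f=f_n$ as in \eqref{eq:approx}. Then $\|I(f_n)\|_1\to0$, and Remark~\ref{rem:cont} allows us to pass to the limit in the left-hand side. Finally we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{uniform}]
Let $U$ be an open cylinder of finite perimeter with $\gamma(U)\le3/4$, and let $x\in U$. The function $t\mapsto T_t\chi_U(x)$ is continuous, and it tends to $1$ as $t\downarrow0$ and to $\gamma(U)$ as $t\to\infty$. So it takes the value $7/8$, and $\cJ_U(x)\ge1/64$. Thus $\mu(U)\le64KP(U)$.

The two choices $U=\{\pm\hat h>-1/2\}$, with a unit vector $h\in\tilde H$, give $\mu(X)\le CK$. It follows that $\mu(U)\le CK(\gamma(U)+P(U))$ for every open cylinder of finite perimeter. We obtain \eqref{eq:trace} by integrating over the sets $U=\{|\phi|>s\}$.
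\end{proof}

\section{Convergence to halfspaces}

\subsection{Decomposition into graphs}\label{sec:graphs}

Fix a unit vector $h\in\tilde H$ and the splitting $X=\R h\oplus Y$. Let
$$
p(y):=|D_{\gamma_1}\chi_{E_y}|(\R),\qquad\varrho(y_1,y_2):=\gamma_1(E_{y_1}\triangle E_{y_2}).
$$
By \eqref{eq:slice}, $\int p\,d\gamma_Y\le P(E)$. If $p(y)<\infty$, then $E_y$ is equivalent to a union of intervals whose endpoints $\zeta$ form a locally finite set, and $|D_{\gamma_1}\chi_{E_y}|=\sum_\zeta G(\zeta)\delta_\zeta$.

For an interval $J=(a,a')$ with rational endpoints we define, using Lebesgue measure,
$$
g(y):=a'-|E_y\cap J|,\qquad b(y):=\bigl|\bigl(E_y\triangle(g(y),\infty)\bigr)\cap J\bigr| .
$$
Thus $b$ measures how far $E_y\cap J$ is from its monotone rearrangement. Clearly
\begin{equation}\label{eq:lip}
|g(y_1)-g(y_2)|+|b(y_1)-b(y_2)|\le C_J\,\varrho(y_1,y_2).
\end{equation}
Let $Y_J$ be the set of those $y$ for which $b(y)=0$ and $g(y)$ lies in the middle third of $J$. Let $\mu_J$ be the image of $\chi_{Y_J}\gamma_Y$ under the map $y\mapsto(g(y),y)$. This is a trace measure, since
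$$
\sup_{z\in J}|\phi(z,y)|\le C_J\int_J(|\phi|+|\partial_h\phi|)(z,y)\,d\gamma_1(z).
$$

Every left endpoint of $E_y$ equals $g(y)$ for some $J$ such that $y\in Y_J$, and the right endpoints are the left endpoints of the complement. Now let $h$ run through an orthonormal basis of $H$ contained in $\tilde H$. By \eqref{eq:slice}, \emph{a set which is negligible for all the countably many measures $\mu_J$ associated with $E$ and with $X\setminus E$ is $|D_\gamma\chi_E|$-negligible.}

\subsection{Variation of the rescaled sets}

\begin{proposition}\label{prop:var}
Let $q>2$, and let $V_q(x)$ be the $q$-variation of $t\mapsto\chi_{E_{x,t}}\in L^1(\gamma)$ on $(0,\infty)$. Then $\int V_q\,d\mu_J\le C$, where $C$ depends only on $q$, $J$ and $P(E)$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $q$, $J$ and $P(E)$. We use the angle $\theta\in(0,\pi/2]$ with $\cos\theta=e^{-t}$, and $\Pp$, $\E$ refer to $\gamma_Y\otimes\gamma_Y$.

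\emph{Step 1: reduction to one dimension.} For $z\in\overline J$ and $B\subset\R$ put
$$
B^\theta:=\{z':z\cos\theta+z'\sin\theta\in B\}.
$$
We claim that, for $0<\theta<\theta'\le\pi/2$ and Borel sets $B,B'$,
\begin{equation}\label{eq:oned}
\gamma_1(B^\theta)\le\frac C\theta\,\gamma_1(B),\qquad
\gamma_1\bigl((B')^\theta\triangle(B')^{\theta'}\bigr)\le C\,\frac{\theta'-\theta}\theta\,|D_{\gamma_1}\chi_{B'}|(\R).
\end{equation}
Indeed, let $\alpha=(\zeta-z\cos\theta)/\sin\theta$ and $\alpha^*=(z-\zeta\cos\theta)/\sin\theta$. Then $G(\alpha)G(z)=G(\alpha^*)G(\zeta)$ and $\partial_\theta\alpha=\alpha^*/\sin\theta$. Hence both $|\partial_\zeta\Phi(\alpha)|$ and $|\partial_\theta\Phi(\alpha)|$ are at most $CG(\zeta)/\theta$. The first bound gives the first inequality. The second bound gives the second one, because almost every point of $(B')^\theta\triangle(B')^{\theta'}$ lies between $\alpha(\zeta,\theta)$ and $\alpha(\zeta,\theta')$ for some endpoint $\zeta$ of $B'$.

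Given $(y,y')$, we take $z=g(y)$ and $x=(z,y)$. The section of $E_{x,t}$ over $y'$ is $(E_{y_\theta})^\theta$. Let $U_\theta\in L^1(\gamma_1)$ be its characteristic function, and let $U^*_\theta$ be the characteristic function of $(g(y_\theta),\infty)^\theta$.

Fix $n\ge1$ and put $\delta=2^{-n}\pi/2$. From now on $\theta$, also in all variations, is restricted to the grid $\{\delta,2\delta,\dots,\pi/2\}$. By Minkowski's inequality, monotone convergence and the continuity in Remark~\ref{rem:cont}, it suffices to bound $\E[\chi_{Y_J}(y)V_q(U)]$ independently of $n$.

We shall apply \eqref{eq:ergodic} to $\cR=\cR_\delta$. Put
$$
m(y,y'):=1+p(y)+\frac{\varrho(y,y_\delta)}\delta,\qquad M:=\sup_{i\ge1}\frac1i\sum_{l<i}m\circ\cR^l .
$$
By \eqref{eq:rot}, $\E m\le C$. Hence $\Pp(M>\lambda)\le C/\lambda$.

\emph{Step 2: the rearranged sections.} The function $U^*_\theta$ is the characteristic function of $(\alpha_\theta,\infty)$, where
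$$
\alpha_\theta=\frac\theta{\sin\theta}\,A_\theta+z\tan\frac\theta2,\qquad A_\theta:=\frac{g(y_\theta)-g(y)}\theta .
$$
The $A_\theta$ are the ergodic averages of $(g(y_\delta)-g(y))/\delta$, whose modulus is at most $Cm$ by \eqref{eq:lip}. Choose $s\in(2,q)$. Then $V_s(U^*)\le V_s(\alpha)\le C(M+V_s(A))$, and \eqref{eq:ergodic} gives $\Pp(V_s(U^*)>\lambda)\le C/\lambda$. The increments of $U^*$ have norm at most $1$, so $V_q(U^*)\le V_s(U^*)^{s/q}$. Since $s/q<1$, we conclude that $\E V_q(U^*)\le C$.

\emph{Step 3: the remainder.} Let $y\in Y_J$ and $Z_\theta:=U_\theta-U_\theta^*$. Since $z$ is in the middle third of $J$, Markov's inequality gives $\gamma_1((\R\setminus J)^\theta)\le C\theta$. Therefore \eqref{eq:oned} and \eqref{eq:lip} yield
\begin{equation}\label{eq:Z}
\|Z_\theta\|_{L^1}\le C\min\Bigl\{1,\frac{b(y_\theta)}\theta\Bigr\}+C\theta,\qquad
\|Z_{\theta+\delta}-Z_\theta\|_{L^1}\le\frac{C\delta}\theta\,m\circ\cR_\theta .
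\end{equation}
For $0\le k<n$ let $\theta_k=2^{-k}\pi/2$, and let $\eps_k\le1$ be the maximum of $\|Z_\theta\|_{L^1}$ on the block $[\theta_k/2,\theta_k]$. By the second inequality in \eqref{eq:Z}, the $1$-variation of $Z$ on each block is at most $CM$.

Consider any increasing sequence of angles. The increments contained in the $k$-th block contribute at most $CM\eps_k^{q-1}$ to the sum of the $q$-th powers. The increments joining different blocks contribute at most $C\sum_k\eps_k^q$ in total, since each block contains an endpoint of at most two of them. As $M\ge1$, the first inequality in \eqref{eq:Z} gives
\begin{equation}\label{eq:VZ}
V_q(Z)^q\le CM\sum_k\eps_k^{q-1}\le CM(1+\Sigma),
\end{equation}
where
$$
\Sigma(y,y'):=\chi_{\{b(y)=0\}}\sum_{k<n}\min\Bigl\{1,\frac1{\theta_k}\max_{0\le l\le\theta_k/\delta}b(y_{l\delta})\Bigr\}^{q-1}.
$$

\emph{Step 4: $\E\Sigma\le C$.} The map $\cR$ has period $N=2\pi/\delta$. Fix $(y,y')$ and consider the sequence $b_l:=b(y_{l\delta})$, $l\in\Z/N\Z$. If it has no zero, then $\Sigma$ vanishes on the whole orbit. Otherwise we split $\{l:b_l>0\}$ into maximal arcs, and call $\lambda_i$ the maximum of $b_l$ on the $i$-th arc. Then $\sum_i\lambda_i\le\sum_l|b_{l+1}-b_l|$.

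Suppose that $b_l=0$ and that the maximum of the sequence on $[l,l+\theta_k/\delta]$ is positive. This maximum is attained on an arc whose first index lies in $(l,l+\theta_k/\delta]$. For a given arc, there are at most $\theta_k/\delta$ such indices $l$. Since $q-1>1$, we get
$$
\sum_{l<N}\Sigma\circ\cR^l\le\frac1\delta\sum_i\sum_k\theta_k\min\Bigl\{1,\frac{\lambda_i}{\theta_k}\Bigr\}^{q-1}
\le\frac C\delta\sum_i\lambda_i\le\frac C\delta\sum_{l<N}|b_{l+1}-b_l| .
$$
Taking expectations and using \eqref{eq:lip} and \eqref{eq:rot}, we obtain $\E\Sigma\le C$.

Finally, by \eqref{eq:VZ} and H\"older's inequality,
$$
\E\bigl[\chi_{Y_J}(y)V_q(Z)\bigr]\le C\bigl(\E M^{1/(q-1)}\bigr)^{1-1/q}\bigl(1+\E\Sigma\bigr)^{1/q}\le C,
$$
because $1/(q-1)<1$. Together with Step~2, this proves the proposition.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)} in Theorem~\ref{main}]
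We apply Remark~\ref{rem:cont}, the inequality \eqref{eq:main} and Proposition~\ref{prop:var}, with a sequence $q\downarrow2$, to all the measures $\mu_J$ of Section~\ref{sec:graphs}. For $|D_\gamma\chi_E|$-a.e.\ $x$ we obtain that $\cJ_E(x)<\infty$, and that the curve $t\mapsto\chi_{E_{x,t}}$ is continuous in $(0,\infty)$ and has finite $q$-variation for all $q>2$.

In particular, the curve has a limit as $t\downarrow0$. By \eqref{eq:AFR} this limit is $\chi_{S(x)}$ almost everywhere, which proves (b). Since $\gamma(E_{x,t})\to1/2$, for small $t$ the sets $\emptyset$ and $X$ play no role in the infimum defining $\beta_E(x,t)$. Hence (a) follows from $\cJ_E(x)<\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{uniform}]
Let $\mu$ be a trace measure. For $\mu$-a.e.\ $x$, the function $t\mapsto T_t\chi_E(x)$ is continuous and $\rho(T_t\chi_E(x))\le\beta_E(x,t)\to0$. So this function tends to $0$, $1$ or $1/2$. In the first two cases $E_{x,t}$ converges to $\emptyset$ or to $X$. Let $B$ be the set where the third case occurs. By Theorem~\ref{main}(b), it is enough to show that $\chi_B\mu\le4K|D_\gamma\chi_E|$.

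Let $0\le\phi\in C^1_b(X)$ and $\psi(v)=4v(1-v)$. We apply \eqref{eq:trace} to $\phi\,\psi(T_tf_n)$ and let $n\to\infty$. By Remark~\ref{rem:cont} and \eqref{eq:commute},
$$
\int\phi\,\psi(T_t\chi_E)\,d\mu\le K\int(\phi+|\nabla\phi|)\,\psi(T_t\chi_E)\,d\gamma+4K\int T_t\phi\,d|D_\gamma\chi_E| .
$$
As $t\downarrow0$, the first term on the right tends to $0$, and Fatou's lemma gives $\int_B\phi\,d\mu\le4K\int\phi\,d|D_\gamma\chi_E|$. By \eqref{eq:compact}, the desired inequality between measures holds on compact sets, and hence on all Borel sets.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

We now construct the set announced in Theorem~\ref{main}. It is the epigraph of a lacunary series whose slopes perform a random walk.

There are numbers $a_k\in(0,1]$ such that $\sum a_k^2<\infty$, $\sum a_k^p=\infty$ for all $p<2$, and the partial sums of $\sum\pm a_k$, with independent symmetric signs, have almost surely infinite $2$-variation. To see this, recall that Brownian paths have infinite $2$-variation \cite{Taylor}, and that $V_2$ is lower semicontinuous under uniform convergence. By Donsker's theorem we can then choose $n_j\ge2^{j^2}$ such that, with probability at least $1-2^{-j}$, a simple random walk with $n_j$ steps has $2$-variation larger than $j2^j\sqrt{n_j}$. We let $(a_k)$ consist of consecutive blocks, the $j$-th of which has $n_j$ terms equal to $2^{-j}n_j^{-1/2}$.

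Let $\Lambda(s)=\dist(s,2\Z)$, and choose negative powers $\ell_k$ of $2$ with $\ell_{k+1}\le16^{-k}a_k\ell_k$. Define
$$
g_k(s):=\sum_{i\le k}a_i\ell_i\Lambda(s/\ell_i),\qquad g:=\lim_kg_k,\qquad E:=\{x\in\R^2:x_2>g(x_1)\}.
$$
The functions $\Lambda'(s/\ell_i)$ are independent signs on $[0,1]$. Hence $g$ is periodic and locally in $W^{1,2}$, and $E$ has finite perimeter. The measure $|D_\gamma\chi_E|$ is equivalent to the image of Lebesgue measure under $s\mapsto(s,g(s))$.

For a.e.\ $s$, the slopes $m_k:=g_k'(s)$ converge to $g'(s)$ and have infinite $2$-variation. By the Borel--Cantelli lemma, for a.e.\ $s$ and all large $k$ the function $g_k$ is affine on $[s-2^{-k}\ell_k,s+2^{-k}\ell_k]$. Fix $s$ with these properties such that (b) holds at $x=(s,g(s))$. The constants below may depend on $s$. With $\sigma=\sqrt{1-e^{-2t}}$ we have
$$
E_{x,t}=\{y_2>\tilde g_t(y_1)\},\qquad\tilde g_t(y_1):=\frac{g(e^{-t}s+\sigma y_1)-e^{-t}g(s)}\sigma .
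$$
We shall use the bounds $1-e^{-t}\le\sigma^2$ and $|g-g_k|\le2\ell_{k+1}$.

\emph{Failure of {\rm(b)} for $q=2$.} Take $\sigma=4^{-k}\ell_k$. Then $\tilde g_t(y_1)=m_ky_1+O(4^{-k})$ for $|y_1|\le2^{k-1}$. So $E_{x,t}$ is at distance $O(2^{-k})$ from $\{y_2>m_ky_1\}$, and these errors are summable. The distance between the halfplanes with slopes $m$ and $m'$ is $|\arctan m-\arctan m'|/\pi$. Since $(m_k)$ is bounded and has infinite $2$-variation, the curve $t\mapsto\chi_{E_{x,t}}$ has infinite $2$-variation.

\emph{Failure of {\rm(a)} for exponents $p<2$.} Take $\sigma\in[\ell_k,2\ell_k]$ with $k$ large. On $[-4,4]$ the function $\tilde g_t$ is bounded uniformly in $k$. It is the sum of an affine function, of an error $O(\ell_{k+1}/\ell_k)=o(a_k)$, and of
$$
\frac{a_k\ell_k}\sigma\,\Lambda\Bigl(\frac{e^{-t}s+\sigma y_1}{\ell_k}\Bigr).
$$
The last term is a triangular wave with period in $[1,2]$ and height at least $a_k/2$. Hence $\tilde g_t$ is at distance at least $ca_k$ in $L^1(-4,4)$ from all affine functions.

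If $S\in\mathcal H$ is within distance $a_k$ of $E_{x,t}$, then it is close to $S(x)$, so it has the form $\{y_2>my_1\}$ with $|m|\le C$. For such a set,
$$
\gamma(E_{x,t}\triangle S)\ge c\int_{-4}^4|\tilde g_t(y_1)-my_1|\,dy_1\ge ca_k .
$$
Thus $\beta_E(x,t)\ge ca_k$ whenever $\sigma\in[\ell_k,2\ell_k]$, and $\int_0^1\beta_E(x,t)^p\,dt/t=\infty$ for all $p<2$. This completes the proof of Theorem~\ref{main}.

Since the $\ell_k$ can be chosen to decrease arbitrarily fast while the $a_k$ stay fixed, the same lower bound shows that no modulus of convergence in \eqref{eq:AFR} is valid for all sets of finite perimeter.

\end{document}
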